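\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\QQ}{\mathcal Q}

\begin{document}

\title{Threefolds with canonical map of degree $252$ and the upper bound $270$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth complex threefolds with ample canonical class whose canonical map has degree $252$. We also prove that a generically finite canonical map of a Gorenstein minimal threefold has degree at most $270$. The largest degree previously known was $96$, and the best bound stated in the literature was $360$. The examples are quotients of the product of a ball quotient surface and a curve of genus $16$ by a free action of the group $A_4$.
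\end{abstract}

\maketitle

\section{Introduction}

\noindent
A generically finite canonical map of a surface of general type has degree at most $36$, by work of Persson \cite{Per78} and Beauville \cite{B79}. This value is attained \cite{Y17, LY21, Ri22}, and many smaller degrees have been realized by quotients of products of curves, for instance $12,13,15,16$ and $18$ by Fallucca \cite{Fa22}.

In dimension three much less is known. M. Chen \cite{Ch05} asked whether the degree $d$ of a generically finite canonical map of a Gorenstein minimal threefold is bounded. Hacon \cite{H04} proved that $d\leq 576$, and showed that there is no bound without the Gorenstein hypothesis. Du and Gao \cite{DG16} improved the bound to
\[
d\leq 360.
\]
The Miyaoka--Yau inequality of \cite{GKPT19}, in the form used by Du and Hu \cite{DH26}, lowers this at once to $320$. For large geometric genus one has $d\leq 72$: this is due to Cai \cite{Cai08}, and it holds for $p_g>243$ by \cite{DH26}. The known examples lie far below the general bound. Products of a surface and a hyperelliptic curve reach $72$ \cite{Cai08, LY21}, and the record is $96$, obtained by Frapporti and Gleissner \cite{FG20}.

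In this paper we close most of this gap. We show that the maximal degree $d_{\max}$ satisfies
\[
252\leq d_{\max}\leq 270.
\]
The lower bound is Theorem \ref{examples}. It is given by a four-dimensional family of smooth threefolds with ample canonical class, $K^3=270$, $p_g=4$ and $q=2$. The upper bound is Theorem \ref{bound}. We do not determine $d_{\max}$ exactly. We do show that a threefold with $d>252$ either has volume within $2$ of the Miyaoka--Yau bound, or is isotrivially fibred by surfaces with this property.

Our threefolds are diagonal quotients of a product, in the tradition of \cite{Cat00, Fa22, FG20}. One factor is a surface $F$ with canonical map of degree $36$, taken from Lai and Yeung \cite{LY21}. The other is an $A_4$-cover of a curve of genus $2$ branched at a single point. The canonical map of the quotient is the canonical map of the fibres $F$, followed by a map of degree $7$ from a $\PP^2$-bundle to $\PP^3$.

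For the upper bound we begin with the estimates of \cite{H04, CH06, DG16}. They leave only threefolds fibred over a curve of genus $2$, and we treat these with a relative inequality of Miyaoka--Yau type (Lemma \ref{relative}).

\medskip
\noindent
{\bf Notation:}
We work over $\mathbb C$. A \emph{Gorenstein minimal threefold} is a projective threefold $X$ with locally factorial terminal singularities and nef canonical divisor. Its singularities are isolated and rational. Its canonical map is $\Phi_{K_X}$, and
\[
\chi(\omega_X)=p_g(X)-h^2(\OO_X)+q(X)-1.
\]
We denote by $\rho$ the irreducible representation of $A_4$ of dimension $3$. It is self-dual, and the permutation representation on $A_4/\ZZ_3$ is $1\oplus\rho$. For a vector bundle $\EE$, we write $\PP(\EE)$ for the bundle of its one-dimensional quotients.

\section{The threefolds}

\noindent
We construct the two factors, and then compute the canonical map of the quotient.

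Let $Y$ be the fake projective plane labelled $(a=7,p=2,\emptyset,D_32_7)$. It has $K_Y^2=9$, $p_g=q=0$, $\Aut(Y)=\ZZ_7\rtimes\ZZ_3$ and $H_1(Y,\ZZ)=\ZZ_2^4$. We use the following result of Lai and Yeung \cite[Proposition 1.1, Theorem 1.4 and Table 1]{LY21}: \emph{each of the $35$ connected \'etale $\ZZ_2^2$-covers of $Y$ has $p_g=3$, $q=0$ and canonical map of degree $36$.}

\begin{Lemma}\label{surface}
One of these covers, $F$, has an action of $A_4$ such that the involutions act freely and $H^0(K_F)\simeq\rho$.
\end{Lemma}

\begin{proof}
The $35$ covers correspond to the planes in the torsion subgroup $T\simeq\mathbb F_2^4$ of $\Pic(Y)$. We first check that an automorphism $a$ of order $7$ acts non-trivially on $T$.

Otherwise $a$ lifts to an automorphism $\tilde a$ of order $7$ of any of the covers $F$. Being of order $7$, it fixes each of the four points above a fixed point of $a$. So the holomorphic Lefschetz number of $\tilde a$ is four times that of $a$:
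\[
1+\Tr\left(\tilde a\mid H^2(\OO_F)\right)=4.
\]
Since $p_g(F)=3$, it follows that $\tilde a$ acts trivially on $H^0(K_F)$. Then $7$ divides the degree of $\Phi_{K_F}$, a contradiction.

Every non-trivial normal subgroup of $\Aut(Y)$ contains $a$, so $\Aut(Y)$ acts faithfully on $T$. By Maschke's theorem, an automorphism $\sigma$ of order $3$ preserves a plane $T'\subset T$ and permutes its three non-zero elements cyclically. Let $F\to Y$ be the cover given by $T'$. The lifts of the powers of $\sigma$ form an extension of $\ZZ_3$ by $\ZZ_2^2$ with non-trivial action, which is $A_4$. Its involutions are deck transformations, so they act freely. Finally
\[
H^0(K_F)=\bigoplus_{0\neq\tau\in T'}H^0(K_Y+\tau).
\]
The summands belong to the three non-trivial characters of $\ZZ_2^2$ and are permuted by $\sigma$. Hence they are lines, and the representation is $\rho$.
\end{proof}

For the second factor, let $B$ be a curve of genus $2$ with hyperelliptic involution $\iota$. We consider connected Galois covers
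\begin{equation}\label{cover}
\pi\colon C\longrightarrow B \quad\text{with group $A_4$, branched at one point $P$, with stabilizers of order $2$.}
\end{equation}
By the Hurwitz formula $g(C)=16$. Put $\Gamma:=C/\ZZ_3$, and let $h\colon\Gamma\to B$ be the induced map of degree $4$. It has two simple ramification points, both above $P$, so $g(\Gamma)=6$. The trace gives a splitting
\[
h_*\OO_\Gamma=\OO_B\oplus\TT,\qquad \operatorname{rk}\TT=3,\qquad \deg\TT=-1.
\]
A section of $\TT(x)$, for $x\in B$, is a rational function on $\Gamma$ with trace zero and poles bounded by $h^*x$.

\begin{Lemma}\label{curve}
Every curve $B$ of genus $2$ has a cover \eqref{cover} such that
\begin{equation}\label{vanishing}
H^0(B,\TT(x))=0\qquad\text{for all }x\in B.
\end{equation}
\end{Lemma}

\begin{proof}
We start with a cover branched at a Weierstrass point. For this cover \eqref{vanishing} can fail in only one way. We then show that the failure disappears when the branch point moves.

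Write $B$ as a double cover of the $t$-line, branched at $c_1,\dots,c_5$ and $\infty$, and let $W\in B$ be the point above $\infty$. Let $C_0\to\PP^1$ be the $S_4$-cover with monodromy
\[
(12),\ (12),\ (12),\ (23),\ (34)
\]
at $c_1,\dots,c_5$. Its monodromy at $\infty$ is a $4$-cycle. Hence $C_0/A_4=B$, and $C_0\to B$ is a cover \eqref{cover} with $P=W$. We mark the associated objects with the index $0$.

The curve $D:=C_0/S_3$ has genus $1$. On it, $t$ is a function of degree $4$ with a single pole $O$. Let $D_c$ be the fibre of $t\colon D\to\PP^1$ over $c$. The curve $\Gamma_0$ is the normalization of $D\times_{\PP^1}B$. So there is a double cover $\nu\colon\Gamma_0\to D$, whose involution lies above $\iota$. Since $g(\Gamma_0)=6$, we have $\nu_*\OO_{\Gamma_0}=\OO_D\oplus N^{-1}$ with $\deg N=5>\deg D_c$. Therefore
\begin{equation}\label{descent}
H^0(\Gamma_0,\nu^*D_c)=H^0(D,D_c)\qquad\text{for all }c\in\PP^1.
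\end{equation}

\smallskip
\noindent\emph{Claim.} If $0\neq u\in H^0(\TT_0(x))$, then $x=W$ and $\Tr(u^2)$ has a pole of order exactly $2$ at $W$.
\smallskip

Put $c:=t(x)$. Then $h_0^*x\leq\nu^*D_c$, so by \eqref{descent} $u$ is a function on $D$. It is not constant, since its trace is zero. Its poles on $\Gamma_0$ lie above $x$ and are permuted by the involution of $\nu$, hence $\iota x=x$. Then $2h_0^*x=\nu^*D_c$, and the polar divisor $\Delta$ of $u$ on $D$ satisfies $2\Delta\leq D_c$.

If $c$ is one of the $c_i$, then $D_c$ consists of one double point and two simple points. This gives $\deg\Delta\leq1$, which is impossible in genus $1$. Thus $x=W$ and $\Delta=2O$.

For a suitable $\lambda\neq0$, the function $u^2-\lambda t$ is regular outside $O$ and has a pole of order at most $3$ there. Its trace is a polynomial in $t$ of growth $O(|t|^{3/4})$, hence a constant. So $\Tr(u^2)=4\lambda t+\text{const}$. As $t$ has a double pole at $W$, the Claim follows.

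Now keep $B$ and the monodromy fixed, and let the branch point $P$ move in a small disc around $W$. We obtain a holomorphic family of covers \eqref{cover}, and the bundles $\TT_P$ form a holomorphic family as well. Suppose that \eqref{vanishing} fails for a sequence of points $P_n\to W$ with $P_n\neq W$. Choose $x_n\in B$ and $0\neq u_n\in H^0(\TT_{P_n}(x_n))$.

We check that $x_n$ is not a Weierstrass point. The function $u_n$ does not come from $B$, and $\ZZ_3$ is a maximal subgroup of $A_4$. Hence $u_n$ generates the function field of $\Gamma_{P_n}$ over that of $B$. The coefficients of its minimal polynomial lie in $H^0(B,4x_n)$. If $x_n$ were a Weierstrass point, they would all be $\iota$-invariant. Then $\iota$ would lift to $\Gamma_{P_n}$, and so it would fix the unique branch point $P_n$. This is false, because $W$ is the only fixed point of $\iota$ in the disc.

Consequently $h^0(B,2x_n)=1$, and $\Tr(u_n^2)$ is a constant function. Viewed as a section of $\OO_B(2x_n)$, it vanishes at $x_n$. The space of triples $(P,x,[u])$ with $0\neq u\in H^0(\TT_P(x))$ is proper over the disc, and this vanishing is a closed condition on it. Passing to a limit, we find $0\neq u\in H^0(\TT_0(x))$ such that $\Tr(u^2)$ has a pole of order less than $2$ at $x$. This contradicts the Claim.
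\end{proof}

We now let $A_4$ act diagonally on $F\times C$ and set
\[
X:=(F\times C)/A_4.
\]

\begin{theorem}\label{examples}
Let $F$ be as in Lemma \ref{surface}, and let $C\to B$ be a cover \eqref{cover} satisfying \eqref{vanishing}. Then $X$ is a smooth threefold with ample canonical class and
\[
K_X^3=270,\qquad p_g(X)=4,\qquad q(X)=2.
\]
Its canonical map $\Phi_{K_X}\colon X\dashrightarrow\PP^3$ has degree $252$. These threefolds vary in a four-dimensional family.
\end{theorem}

\begin{proof}
Only the involutions of $A_4$ have fixed points on $C$, and they act freely on $F$. Hence the diagonal action is free, $X$ is smooth, $K_X$ is ample, and
\[
K_X^3=\frac{3K_F^2\cdot\deg K_C}{|A_4|}=\frac{3\cdot36\cdot30}{12}=270.
\]
Since $q(F)=0$, we have $q(X)=g(B)=2$, and the projection $f\colon X\to B$ is the Albanese fibration. Put
\[
\EE:=f_*\omega_X=\left(H^0(K_F)\otimes\pi_*\omega_C\right)^{A_4}=\left(\rho\otimes\pi_*\omega_C\right)^{A_4}.
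\]
By Frobenius reciprocity,
\[
h_*\omega_\Gamma=(\pi_*\omega_C)^{\ZZ_3}=\left((1\oplus\rho)\otimes\pi_*\omega_C\right)^{A_4}=\omega_B\oplus\EE,
\]
where $\EE$ is the kernel of the trace. By duality for $h$ we get $\EE\simeq\omega_B\otimes\TT^\vee$. So $\EE$ has rank $3$ and degree $7$, and
\[
p_g(X)=h^0(\EE)=g(\Gamma)-g(B)=4.
\]
By Serre duality, \eqref{vanishing} says that $H^1(\EE(-x))=0$ for every $x\in B$. Hence $\EE$ is globally generated.

The canonical map factors as
\[
X\overset{\alpha}{\dashrightarrow}\PP(\EE)\overset{\beta}{\longrightarrow}\PP^3,
\]
where $\alpha$ is the relative canonical map and $\beta$ is given by $|\OO_{\PP(\EE)}(1)|$. On a general fibre of $f$ the map $\alpha$ is $\Phi_{K_F}$, so $\deg\alpha=36$. Since $\EE$ is globally generated, $\beta$ is a morphism, of degree $c_1(\OO_{\PP(\EE)}(1))^3=\deg\EE=7$. Therefore
\[
\deg\Phi_{K_X}=36\cdot7=252.
\]

The covers \eqref{cover} depend on the four moduli of $(B,P)$. Condition \eqref{vanishing} is open, and it is non-empty by Lemma \ref{curve}. The pair $(B,P)$ is recovered from $X$ as the base of the Albanese fibration and the position of its only multiple fibre.
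\end{proof}

\begin{remark}
Each further branch point of order $2$ would raise $p_g(X)$ by one, so that the canonical image could no longer be $\PP^3$. An abelian cover of a compact curve is never branched at exactly one point. This is why we enlarge the deck group of $F\to Y$ to $A_4$.
\end{remark}

\section{The bound}

\noindent
In this section $X$ is a Gorenstein minimal threefold of general type. Riemann--Roch \cite[Corollary 10.3]{Re87} gives $K_X\cdot c_2(X)=24\chi(\omega_X)$ and shows that $K_X^3$ is even. The Miyaoka--Yau inequality $8K_X\cdot c_2(X)\geq 3K_X^3$ holds by \cite[Theorem 1.1]{GKPT19}. If $\Phi_{K_X}$ is generically finite of degree $d$, its image has degree at least $p_g(X)-3$. So, as in \cite{DH26},
\begin{equation}\label{basic}
d\,(p_g(X)-3)\leq K_X^3\leq64\,\chi(\omega_X).
\end{equation}

We need a relative counterpart of the second inequality. Its proof passes from semistability on one fibre to an inequality on the total space, as in Moriwaki's relative Bogomolov inequality \cite{Mo98}.

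\begin{Lemma}\label{relative}
Let $f\colon X\to B$ be a fibration onto a smooth curve of genus $b$, with general fibre $F$. Then $L:=K_X-f^*K_B$ is nef and
\[
L^3\leq96\left(\chi(\omega_X)-(b-1)\chi(\OO_F)\right).
\]
\end{Lemma}

\begin{proof}
The fibre $F$ is a smooth minimal surface of general type. As $K_X$ is semiample, $\OO_X(mL)$ is a quotient of $f^*f_*\OO_X(mL)$ for a suitable $m>0$. The bundle $f_*\OO_X(mL)$ is nef by \cite{Ka82}, so $L$ is nef.

On the smooth locus of $X$, let $R$ be the divisorial part of the zero scheme of $f^*\omega_B\to\Omega^1_X$. It is an effective divisor supported in fibres. We have an exact sequence
\begin{equation}\label{sequence}
0\longrightarrow f^*\omega_B(R)\longrightarrow\Omega_X^1\longrightarrow\QQ\longrightarrow0,
\end{equation}
in which the first map vanishes only in codimension at least $2$. The sheaf $\QQ$ has rank $2$, first Chern class $L-R$, and restriction $\Omega_F^1$ to $F$.

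Fix a rational number $\varepsilon>0$ and put $A:=L+\varepsilon F$. Let $X'$ be the relative canonical model of $X$ over $B$. The divisor $L$ is the pull-back of a nef and relatively ample divisor on $X'$, so $A$ is the pull-back of an ample one. The image of $F$ in $X'$ is its canonical model $F'$. For $m$ large and divisible, $|mA|$ is base-point free and cuts out the complete system $|mK_F|$ on $F$.

Let $S\in|mA|$ be general. It is a smooth connected surface which avoids the singular points of $X$. The sequence \eqref{sequence} stays exact on $S$, and $\QQ|_S$ is torsion free. The curve $Z:=S\cap F$ is a fibre of $S\to B$ and a general member of $|mK_F|$.

The tangent sheaf of $F'$ is semistable with respect to $K_{F'}$ \cite[Theorem A]{Gu16}. By Flenner's restriction theorem \cite[Theorem 7.1.1]{HL10}, the bundle $\QQ|_Z=\Omega^1_F|_Z$ is then semistable for $m$ large. We deduce that
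\begin{equation}\label{bogomolov}
c_1(\QQ|_S)^2\leq4c_2(\QQ|_S).
\end{equation}
Indeed, suppose this fails. Then it also fails for the double dual of $\QQ|_S$. By Bogomolov's instability theorem \cite[Theorem 7.3.3]{HL10}, the double dual contains a saturated line bundle $M$ such that $2M-c_1(\QQ|_S)$ lies in the positive cone of $S$. The class of $Z$ is nef and non-zero. So the Hodge index theorem gives $(2M-c_1(\QQ|_S))\cdot Z>0$, and $M$ destabilizes $\QQ|_Z$, a contradiction.

From \eqref{sequence} and \eqref{bogomolov} we obtain
\[
c_2(X)\cdot A\geq(f^*K_B+R)\cdot(L-R)\cdot A+\tfrac14(L-R)^2\cdot A.
\]
Moreover $R^2\cdot A\leq0$, by Zariski's lemma for $S\to B$. Letting $\varepsilon\to0$, we get $R^2\cdot L\leq0$ and
\[
c_2(X)\cdot L\geq(2b-2)K_F^2+\tfrac14L^3+\tfrac12L^2\cdot R-\tfrac34L\cdot R^2\geq(2b-2)K_F^2+\tfrac14L^3.
\]
On the other hand $c_2(X)\cdot L=24\chi(\omega_X)-(2b-2)c_2(F)$. We conclude by Noether's formula $K_F^2+c_2(F)=12\chi(\OO_F)$.
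\end{proof}

\begin{theorem}\label{bound}
Let $X$ be a Gorenstein minimal threefold whose canonical map is generically finite of degree $d$. Then $d\leq270$.

More precisely, if $d>252$, then $p_g(X)=4$ and $X$ belongs to one of the two rows of the table:
\[
\begin{tabular}{c|c|c|c|c}
Case & $\chi(\omega_X)$ & $q(X)$ & $K_X^3$ & bound for $d$\\
\hline
(a) & $4$ & $\geq1$ & $254$ or $256$ & $256$\\
\hline
(b) & $5$ & $2$ & $258$, $264$ or $270$ & $270$
\end{tabular}
\]
In case (b) the general Albanese fibre is a surface $F$ with $p_g=4$, $q=0$ and $K_F^2=K_X^3/6\geq43$. Moreover $X$ is birational to a diagonal quotient $(F\times C)/G$, where $C$ is a curve and $G\subset\Aut(F)$ leaves no non-zero holomorphic $2$-form invariant.
\end{theorem}

\begin{proof}
Assume $d>252$, and write $p_g=p_g(X)$. We first estimate $\chi(\omega_X)$, following \cite[Proposition 2.1]{CH06}. The cohomology groups involved may be computed on a resolution of $X$.

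If $q(X)\leq1$, then clearly $\chi(\omega_X)\leq p_g$. Suppose that the Albanese image has dimension at least $2$. By generic vanishing \cite{GL87}, $H^i(\omega_X\otimes\eta)=0$ for $i\geq2$ and general $\eta\in\Pic^0(X)$. So again
\[
\chi(\omega_X)\leq h^0(\omega_X\otimes\eta)\leq p_g.
\]

In the remaining case the Albanese map is a fibration $f\colon X\to B$ onto a curve of genus $b=q(X)\geq2$. Let $F$ be a general fibre and put $\EE:=f_*\omega_X$. The rank $r=p_g(F)$ of $\EE$ is at least $3$, because $\Phi_{K_X}$ maps $F$ onto a surface. By \cite{Ko86}, the sheaves $R^if_*\omega_{X/B}$ are locally free of non-negative degree, and $R^2f_*\omega_X=\omega_B$. Therefore
\begin{equation}\label{leray}
\begin{gathered}
\chi(\omega_X)=\chi(\EE)-\chi(R^1f_*\omega_X)+(b-1),\\
r(b-1)\leq\chi(\EE)\leq p_g,\qquad \chi(R^1f_*\omega_X)\geq q(F)(b-1).
\end{gathered}
\end{equation}

In all cases we get $\chi(\omega_X)\leq\frac43p_g$. For $p_g\geq5$, inequality \eqref{basic} then gives $d\leq213$. Hence $p_g=4$ and $\chi(\omega_X)\leq5$. If $\chi(\omega_X)\leq3$, which is always so for $q(X)=0$, then $d\leq192$. If $\chi(\omega_X)=4$, then $253\leq d\leq K_X^3\leq256$. As $K_X^3$ is even, we are in case (a).

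Now let $\chi(\omega_X)=5$. Then $X$ is fibred as above, and \eqref{leray} forces
\[
b=2,\qquad\chi(\EE)=4,\qquad q(F)=0,\qquad r\in\{3,4\}.
\]

Suppose that $r=3$. Then $\deg\EE=7$. The global sections of $\EE$ generate a subsheaf $\EE'$, which has rank $3$ because $F$ is mapped onto a surface. The canonical map factors as $X\dashrightarrow\PP(\EE')\to\PP^3$. The second map has degree $\deg\EE'\leq7$. The first has degree
\[
\deg\Phi_{K_F}\leq K_F^2\leq9\chi(\OO_F)=36.
\]
Hence $d\leq252$, against our assumption.

So $r=4$ and $\chi(\OO_F)=5=\chi(\omega_X)$. By Lemma \ref{relative}, the divisor $L=K_X-f^*K_B$ is nef with $L^3=0$. Consequently
\[
d\leq K_X^3=L^3+6K_F^2=6K_F^2\leq54\,\chi(\OO_F)=270.
\]
Since $d>252$, we also get $K_F^2\geq43$. This gives the second row of the table.

It remains to describe $X$ in this case. If $f$ were not birationally isotrivial, then $f_*\OO_X(mL)$ would be ample for some $m$ by \cite{Ko87}. Then $L$ would be big, contrary to $L^3=0$. Hence $X$ is birational to $(F\times C)/G$, for a Galois cover $C\to B$ with group $G\subset\Aut(F)$. From $\chi(\omega_X)=5$, $p_g=4$ and $q(X)=2$ we get $h^2(\OO_X)=0$. An invariant $2$-form on $F$ would induce a $2$-form on a resolution of $X$, so $H^0(K_F)^G=0$.
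\end{proof}

\begin{remark}
Case (b) cannot be excluded by the invariants in the table alone. The surface $F$ of Bauer and Catanese \cite{BC08} has $K_F^2=45$, $p_g=4$ and $q=0$, and it is a $\ZZ_5^2$-cover of a rational surface. If $C$ is a connected \'etale $\ZZ_5^2$-cover of a curve of genus $2$, then $(F\times C)/\ZZ_5^2$ has $p_g=4$, $q=2$ and $K^3=270$. However $|K_F|$ has a fixed part, so the canonical system of this threefold has one too. We do not know whether any threefold has $d>252$.
\end{remark}

\end{document}
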